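\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Synchronization on $\Z^d$ with optimal accuracy, running time,\\ failure probability and robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
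The vertices of $\Z^d$, $d\ge2$, carry independent uniform elements of a finite group, and their ratios along the edges are observed through noise. For all but countably many noise levels we give a linear-time algorithm that attains the Bayes-optimal accuracy in a box of side $n$, up to any fixed $\eps$, without side information. It fails with probability $e^{-cn^{d-1}}$ and withstands the adversarial corruption of $cn^{d-1}$ observations, and both orders are optimal. We also show that $\Theta(r\log r)$ observations are necessary and sufficient to synchronize two vertices at distance $r$. For $\Z_2$ this strengthens a conditional theorem of El Alaoui and proves his conjecture that two synchronization thresholds coincide. The main step is a finite-size criterion on the Nishimori line, proved by entropy contraction and optimal transport.
\end{abstract}

\section{Introduction and main results}

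In group synchronization, unknown group elements sit on the vertices of a graph. They must be recovered, up to a common shift, from noisy readings of their ratios along the edges. Abbe, Massouli\'e, Montanari, Sly and Srivastava~\cite{AMMSS} showed that distant vertices of $\Z^d$ can be synchronized when the noise is weak. El Alaoui~\cite{EA} gave an algorithm for $\Z_2$ that works down to a threshold $\delta_c$ of the signal strength $\delta$. In a box of side $n$ it runs in time $O(n^{2d})$ and reaches the correlation $\frac9{10}q_{\star\star}(\delta)^2$, where $q_{\star\star}$ is an order parameter recalled below \cite[Theorem~1.2]{EA}. That theorem needs Gaussian side information, and it rests on an unproved assumption about a spin glass free energy.

We dispense with both, and ask for much more than a positive correlation.
\begin{quote}
Can an algorithm that reads only the lattice observations be optimal at once in accuracy, running time, failure probability and tolerance to corrupted data?
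\end{quote}
The answer is yes for every finite group and every $d\ge2$, outside a countable set of values of $\delta$.

Here is the model. Let $G$ be a finite group. We view elements of $G$ and laws on $G$ as vectors of the group algebra $\R[G]$, with Euclidean norm $|\cdot|$. Let $\nu$ be a law on $G$ that is constant on conjugacy classes and invertible in $\R[G]$, for instance the point mass at the identity. For $\delta\in(0,1)$ put $\nu_\delta=\delta\nu+(1-\delta)\mathrm{Unif}(G)$. The spins $(\theta_x)_{x\in\Z^d}$ are independent and uniform in $G$. On each positively oriented edge $uv$ we observe
\begin{equation}
Y_{uv}=\theta_u\xi_{uv}\theta_v^{-1},\qquad \xi_{uv}\sim\nu_\delta\ \text{ independently}.
\end{equation}
The model of~\cite{EA} is the case where $G=\{\pm1\}$ and $\nu$ is the point mass at $1$.

Let $\Lambda_n=[-n,n]^d\cap\Z^d$. For a box $\Lambda$, write $Y_\Lambda$ for the observations on its edges. The accuracy of an estimate $\hat\theta\in G^{\Lambda_n}$ is its overlap
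\[
\ov(\hat\theta,\theta)=\max_{g\in G}\frac{\#\{x\in\Lambda_n:\hat\theta_xg=\theta_x\}}{|\Lambda_n|}\ \ge\ \frac1{|G|}.
\]
Our benchmark is an observer who sees all of $Y$ and is also told the spins at infinity. Define
\begin{equation}
\mu^{(k)}_x=\E\big[\theta_x\,\big|\,Y,\ (\theta_y)_{|y-x|_\infty\ge k}\big],\qquad \mu_x=\lim_{k\to\infty}\mu_x^{(k)} .
\end{equation}
These are random laws on $G$, and the limit exists by backward martingale convergence. Set
\[
\alpha(\delta)=\E\max_g\mu_0(g),\qquad Q(\delta)=\E|\mu_0|^2,\qquad \cD=\{\delta:Q(\delta-)<Q(\delta)\}.
\]
Resampling edges lowers $\delta$, so $\alpha$ and $Q$ are nondecreasing and $\cD$ is at most countable.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\delta\notin\cD$ and $\eps>0$. There are $c>0$ and a deterministic algorithm $\hat\theta$, with running time $O(n^d)$, such that for all large $n$ the following holds with probability at least $1-e^{-cn^{d-1}}$. For every $Y'$ that differs from $Y_{\Lambda_n}$ on at most $cn^{d-1}$ edges,
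\[
\ov\big(\hat\theta(Y'),\theta\big)\ge\alpha(\delta)-\eps .
\]
\end{theorem}

The corruption may depend on $\theta$, on $Y$ and on the algorithm. A single pair of vertices can be handled much faster. Write $f^*(g)=f(g^{-1})$.

\begin{theorem}\label{thm:pair}
Let $d\ge2$, $\delta\notin\cD$ and $\eps>0$, and let $\pi_{uv}$ be the law of $\theta_u\theta_v^{-1}$ given all of $Y$. Then $\E|\pi_{uv}-\mu_u\mu_v^*|\to0$ as $r=|u-v|_\infty\to\infty$. For large $r$, a randomized algorithm reads $O(r\log r)$ observations and outputs, in time $O(r\log r)$, a law $\hat\pi$ with $\E|\hat\pi-\pi_{uv}|\le\eps$.
\end{theorem}

Whenever synchronization is possible, that is, when $\alpha>1/|G|$, these guarantees are sharp.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $\delta\in(0,1)$ and $\eps>0$. There are $C,c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Any estimators based on all of $Y$ satisfy $\limsup_n\E\ov(\hat\theta,\theta)\le\alpha(\delta)$.
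\item[(b)] For large $n$, any estimator based on $Y_{\Lambda_n}$ has $\P(\ov\le1/|G|+\eps)\ge e^{-Cn^{d-1}}$. Randomizing a suitable set of at most $Cn^{d-1}$ observations forces $\E\ov\le1/|G|+\eps$.
\item[(c)] If an adaptive algorithm reads at most $cr\log r$ observations, then the law of $\theta_u\theta_v^{-1}$ given what it has read tends in probability to the uniform law as $r=|u-v|_\infty\to\infty$.
\end{enumerate}
\end{theorem}

We now return to the model of~\cite{EA}. Put $m_x=\mu_x(1)-\mu_x(-1)$ and $q(\delta)=\E m_0^2$. The side information used there is
\begin{equation}\label{eq:side}
S_{uv}=\sqrt{\eta/L^d}\;\theta_u\theta_v+N(0,1),\qquad |u-v|_\infty\le L,
\end{equation}
with independent noise for each unordered pair. For $L=2n+1$, the average of $\E[\E[\theta_u\theta_v|Y_{\Lambda_n},S]^2]$ over $u,v\in\Lambda_n$ has a limit $q_\star(\delta,\eta)^2$ for all but countably many $\eta$ \cite[Proposition~1.1]{EA}. One sets $q_{\star\star}=\lim_{\eta\downarrow0}q_\star$ and
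\[
\delta_c=\inf\{\delta:q_{\star\star}(\delta)>0\},\qquad
\tilde\delta_c=\inf\Big\{\delta:\liminf_{|u-v|_\infty\to\infty}\E\big|\E[\theta_u\theta_v|Y]\big|>0\Big\}.
\]
The second threshold is that of~\cite{AMMSS}. Their equality was conjectured in~\cite{EA}.

\begin{theorem}\label{thm:z2}
In the $\Z_2$ model the following hold for all $d\ge2$.
\begin{enumerate}
\item[(a)] $q_{\star\star}=q$ and $\delta_c=\tilde\delta_c$.
\item[(b)] If the side information~\eqref{eq:side} is available, with any $\eta>0$ and $L\ge L_0(d,\delta,\eta,\eps)$, then Theorem~\ref{thm:main} holds at every $\delta\in(0,1)$.
\item[(c)] If $d=2$, then $\cD\subseteq\{\delta_c\}$.
\end{enumerate}
\end{theorem}

The correlation maximized in~\cite{EA} equals $\E(2\ov-1)^2$ for the estimates $\hat\theta_u\hat\theta_v$. Our algorithm brings it arbitrarily close to $(\E|m_0|)^2\ge q_{\star\star}^2$. So part (b) contains \cite[Theorem~1.2]{EA} without its assumption.

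Two limitations remain. First, for $\delta\in\cD$ and no side information we reach only $\alpha(\delta-)-\eps$, by lowering $\delta$ slightly. For $\Z_2$ this is nontrivial at every $\delta>\delta_c$, but we do not prove that $\cD$ is empty, and we say nothing about $\delta_c$ itself. Second, the constants are not explicit: the algorithm uses a block size and a finite table that depend on $(d,G,\nu,\delta,\eps)$.

\section{Discussion and related work}

The closest work is~\cite{EA}, from which we take the plan of estimating on overlapping blocks and then synchronizing the blocks. Results at weak noise, including for continuous groups, are in~\cite{AMMSS,GS}. Impossibility results are in~\cite{AB,PW}.

\smallskip\noindent\textbf{Local algorithms.} El Alaoui and Montanari~\cite{EAM} proved that a local algorithm is Bayes-optimal on amenable graphs once a small fraction of the spins is revealed. Lemma~\ref{lem:regular} uses their observation that a boundary has too little entropy to influence the bulk. Without revealed spins, the difficulty is to make local estimates agree over long distances.

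\smallskip\noindent\textbf{Finite-size criteria.} The posterior is a spin glass on the Nishimori line, and $m_x$ is its magnetization with wired boundary conditions. Theorems of Griffiths type lead from long-range order to symmetry breaking; see~\cite{IMT} for spin glasses. We need a converse in finite boxes with free boundary. This is Theorem~\ref{thm:finite}, an analogue of the slab theorems of Grimmett and Marstrand~\cite{GM} and Bodineau~\cite{Bod}; see also the recent work~\cite{DERST,GKPPS}. Those results concern percolation and ferromagnets, whose monotonicity properties are unavailable here. Our substitutes are the transport inequality of Talagrand, in the form of Otto and Villani~\cite{OV}, and Ball's Markov type inequality~\cite{Ball}. Theorem~\ref{thm:z2}(c) adapts the fluctuation argument of Aizenman and Wehr~\cite{AW}.

\smallskip\noindent\textbf{Surface-order bounds.} Deriving surface-order large deviations from a finite-size criterion goes back to Pisztora~\cite{Pis}. Peierls arguments for minimum-weight decoding are also standard~\cite{DKLP}. The additional task here is to keep the surface order in linear time. A hierarchy of majority votes, as in~\cite{AMMSS,EA}, may lose a constant factor of robustness at each of its many levels. Our scheme has only three levels.

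\paragraph{Organization.} Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:renorm} derives Theorems~\ref{thm:main} and~\ref{thm:pair} from two key results. One is proved in Section~\ref{sec:multi}, and the other in Sections~\ref{sec:post} and~\ref{sec:join}. Sections~\ref{sec:lower} and~\ref{sec:z2} prove Theorems~\ref{thm:lower} and~\ref{thm:z2}.

\paragraph{Notation.} We write $\avg$ for a uniform average, $\partial\Lambda$ for the inner vertex boundary of a box, and $\Ent,\Inf$ for entropy and mutual information. For fields with values in $\R[G]$, put $\langle f,f'\rangle_A=\avg_{x\in A}\langle f_x,f'_x\rangle$ and $\|f\|_A^2=\langle f,f\rangle_A$. Multiplication by an element of $G$ is an isometry. Ties are broken by fixed translation-invariant rules. Running times refer to a RAM with words of logarithmic length.

\section{The synchronization algorithm}\label{sec:alg}

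Let $N=\{g:\mu_0g=\mu_0\text{ a.s.}\}$. Replacing $\theta$ by $\theta g$ preserves the law of $(\theta,Y)$ and replaces $\mu$ by $\mu g$, so $N$ is a normal subgroup. Put $\bar G=G/N$. If $N=G$, then $\mu_0$ is uniform, and Theorems~\ref{thm:main} and~\ref{thm:pair} are immediate in view of Lemma~\ref{lem:decouple}. We assume $N\ne G$. Define
\begin{equation}\label{eq:err}
\err(\ell,R)=\inf_F\ \E\min_{g\in G}\big\|F(Y_{\Lambda_R})g-\mu\big\|_{\Lambda_\ell}^2,
\end{equation}
where $F$ returns a law on $G$ for each site of $\Lambda_\ell$. Allowing $F$ to be randomized does not change the infimum. Fix a large $\ell$ and a rational-valued $F$ that attains $\err(\ell,10\ell)$ within $1/\ell$. This $F$ is a finite table.

\paragraph{1.\ Blocks.} For each $i\in\Z^d$ with $\ell i+\Lambda_{10\ell}\subseteq\Lambda_n$, define the block $B_i=\ell i+\Lambda_\ell$ and the cell $C_i=\ell i+\{0,\dots,\ell-1\}^d$. Adjacent blocks share at least half of their sites.

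\paragraph{2.\ Local estimates.} Apply $F$ to the observations in $\ell i+\Lambda_{10\ell}$, obtaining $(F^i_x)_{x\in B_i}$. Let $\phi^i_x\in G$ be a mode of $F^i_x$.

\paragraph{3.\ Links.} For adjacent $i,j$, let $a_{ij}\in\bar G$ be the class of a minimizer of $a\mapsto\|F^ia-F^j\|_{B_i\cap B_j}$.

\paragraph{4.\ Multiscale scheme.} Run the decoder of Section~\ref{sec:multi} on the links, and lift its output to elements $\hat g_i\in G$.

\paragraph{5.\ Output.} Set $\hat\theta_x=\phi_x^i\hat g_i$ for $x\in C_i$. Give arbitrary values to the remaining $O(n^{d-1})$ sites.

\section{Renormalization}\label{sec:renorm}

The first key result says that $\mu$ can be computed on a block, up to a shift, from a region of comparable size.

\begin{theorem}\label{thm:finite}
If $d\ge2$ and $\delta\notin\cD$, then $\liminf_{\ell\to\infty}\err(\ell,10\ell)=0$.
\end{theorem}

The second concerns Step 4. An \emph{instance} on a cube of side $m$ consists of hidden elements $g_i\in\bar G$ and links $a_{ij}\in\bar G$. A link is \emph{wrong} if $a_{ij}\ne g_ig_j^{-1}$. A labeling $\sigma$ is \emph{$\eps$-accurate} if, for some $h$, we have $\sigma_ih=g_i$ outside a fraction $\eps$ of the sites. A \emph{decoder} maps links to labelings.

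A set of sites is \emph{$(\eps,c)$-safe} for a decoder if the output is $\eps$-accurate on every instance in which at most $cm^{d-1}$ wrong links have no endpoint in the set. A random set is \emph{$p$-sparse} if it contains each site with probability at most $p$, and its restrictions to regions at $\ell_\infty$-distance greater than $20$ are independent. A decoder is \emph{$(\eps,c,p)$-reliable} if every $p$-sparse set is $(\eps,c)$-safe with probability at least $1-e^{-cm^{d-1}}$.

\begin{theorem}\label{thm:multi}
For $d\ge2$ and $\eps>0$ there are $c,p>0$ and a deterministic decoder with running time $O(m^d)$ that is $(\eps,c,p)$-reliable for all large $m$.
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm:finite}}

A soft argument shows that $\mu$ is computable on $\Lambda_\ell$, up to a shift, from \emph{some} finite range. It gives no useful bound on that range.

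To obtain one, we couple two copies of the model so that their observations are at mean square distance $\rho$ per site. For small $\rho$, the two fields $\mu,\mu'$ agree near a typical site $x$ up to a shift $\kappa_x$. We prove by induction that $\kappa$ is nearly constant over distances $\rho^{-1+o(1)}$. There are two ideas.

First, $\kappa$ is essentially determined by a variable $V$ of entropy $O(\rho)$ per site. The reason is that adding noise destroys a fixed fraction of the information about any variable, whereas $\kappa$ can still be decoded after noise is added.

Second, the transport inequality makes $V$ independent of each copy at a further cost $O(\rho)$. We can then compose $T$ independent random translates of the coupling. The total cost is $O(T\rho)$, and the interfaces of $\kappa$ become $T$ times denser. Thus a cheap coupling with interfaces at spacing $T\ell$ yields a fairly cheap one with interfaces at spacing $\ell$, which the induction hypothesis forbids.

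\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pair}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1/8$ and that $100\eps^2<\E|\mu_0-\mu_0g|^2$ for all $g\notin N$. Write $\bar\mu=\mu^{(\ell)}$, and let $g_i\in G$ minimize $\|F^ig-\bar\mu\|_{B_i}$. Call $i$ \emph{faulty} if one of the following holds:
\begin{enumerate}
\item[(i)] $\|F^ig_i-\bar\mu\|_{B_i}>\eps$;
\item[(ii)] $\|\bar\mu-\bar\mu g\|_{B_i\cap B_j}\le8\eps$ for some neighbor $j$ and some $g\notin N$;
\item[(iii)] for some $h\in g_iN$, the fraction of $x\in C_i$ with $\phi^i_xh=\theta_x$ is less than $\alpha-\eps$.
\end{enumerate}
Let $\ell\to\infty$ along a sequence given by Theorem~\ref{thm:finite}. Then $\E\|F^ig_i-\mu\|_{B_i}^2\to0$, and (i) has vanishing probability. So does (ii), by the ergodic theorem. By Lemma~\ref{lem:decouple}, the fraction in (iii) is $\avg_{x\in C_i}\mu_x(\phi^i_xh)+o(1)$ in probability, for all $h\in G$ at once. For $h\in g_iN$ we have
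\[
\mu_x(\phi_x^ih)=\mu_x(\phi^i_xg_i)\ge\max_g\mu_x(g)-2|F^i_xg_i-\mu_x|.
\]
Hence (iii) has vanishing probability too. Faultiness of $i$ depends only on $(\theta,\xi)$ in $\ell i+\Lambda_{10\ell}$. We can therefore fix $\ell$ so that the faulty set is $p$-sparse, with $p\le\eps/2$ as in Theorem~\ref{thm:multi}.

Suppose that adjacent $i,j$ are not faulty. Then $\|F^ia-F^j\|_{B_i\cap B_j}$ is at most $4\eps$ for $a=g_ig_j^{-1}$, and exceeds $4\eps$ for $a=g_igg_j^{-1}$ with $g\notin N$. So $a_{ij}=g_ig_j^{-1}$ in $\bar G$.

Changing one observation affects a bounded number of local estimates and links. By Hoeffding's inequality on each residue class modulo $21$, at most a fraction $\eps$ of the sites are faulty, except with probability exponentially small in $n^d$. Take $c$ small and apply Theorem~\ref{thm:multi}. With probability at least $1-e^{-cn^{d-1}}$, for every admissible $Y'$ there is $g_*$ with the following property: all but a fraction $2\eps+o(1)$ of the $i$ are not faulty, have an unchanged $F^i$, and satisfy $\hat g_ig_*\in g_iN$. By (iii), the overlap is at least $\alpha-3\eps-o(1)$. Every step takes time $O(n^d)$.
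\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Use the same construction on $\Z^d$, with the grid of blocks shifted uniformly at random, and compute links only when they are needed. Let $u\in C_i$ and $v\in C_j$. Thanks to the shift, we can choose $\ell$ so that $\E|F_u^ig_i-\mu_u|\le\eps$, and likewise at $v$.

Take $s=O((\log r)^{1/(d-1)})$ with $e^{-cs^{d-1}}\le r^{-2}$. In the lattice of blocks, choose a chain of $O(r/s)$ cubes of side $s$ in which consecutive cubes share at least half of their sites. Let the first cube be uniform among those containing $i$, and the last uniform among those containing $j$. Decode each cube. Then multiply each labeling on the right so that it agrees best with the preceding one. The total cost is $O(rs^{d-1})=O(r\log r)$.

With probability $1-o(1)$ all the labelings are $\eps$-accurate. Since $\eps<1/8$, they are then accurate with one common shift $g_*$. By stationarity, $i$ and $j$ are labeled correctly with probability at least $1-2\eps-o(1)$. Put $\hat\mu_u=F^i_u\hat g_i$, $\hat\mu_v=F^j_v\hat g_j$ and $\hat\pi=\hat\mu_u\hat\mu_v^*$. The field $\mu$ is $N$-invariant and $g_*$ cancels in the product, so $\E|\hat\pi-\mu_u\mu_v^*|=O(\eps)$.

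By Lemma~\ref{lem:decouple}, $\mu_u\mu_v^*$ is close in $L^1$ to $\E[\theta_u\theta_v^{-1}|\cT]$, where $\cT\supseteq\sigma(Y)$ is the tail $\sigma$-field defined there. Conditioning on $Y$ and on the coins of the algorithm gives $\E|\hat\pi-\pi_{uv}|=O(\eps)$ for large $r$. As $\eps$ is arbitrary, both claims follow.
\end{proof}

\section{The multiscale scheme}\label{sec:multi}

\subsection{Two decoders}

The first decoder is slow but reliable. The second is fast but tolerates only a surface-order number of wrong links in total.

\begin{lemma}\label{lem:peierls}
For $\eps>0$ there are $c,p>0$ such that, for all $m\ge2$, minimizing $\#\{ij:a_{ij}\ne\sigma_i\sigma_j^{-1}\}$ over $\sigma$ is an $(\eps,c,p)$-reliable decoder.
\end{lemma}

\begin{proof}
Assume $\eps<1/|\bar G|$. Call two edges of the cube adjacent if they lie on a common unit square. A set of edges is a cut, that is, the edge boundary of a set of sites, exactly when it meets every unit square in an even number of edges. So the connected components of a cut are cuts. A \emph{contour} is a connected cut $\gamma$, and $A_\gamma$ denotes its smaller side. The isoperimetric inequality in a cube~\cite{BL} gives $|A_\gamma|^{(d-1)/d}\le C|\gamma|$. Thus $w(\gamma)=|A_\gamma|/m$ satisfies $w\le C|\gamma|$ and $w\le C|\gamma|^2/m$.

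Call $\gamma$ \emph{dense} if at least $|\gamma|/(2|\bar G|)$ of its edges touch the random set. Given disjoint contours of total size $k$ are all dense with probability at most $\bar p^{\,k}$, where $\bar p\to0$ as $p\to0$. Indeed, there are at most $2^k$ choices for the touching edges, and a fixed proportion of them are far enough apart to be independent.

Let $\Sigma$ be the sum of $\prod_\gamma(e^{w(\gamma)}-1)$ over all families of disjoint dense contours. There are at most $m^dC^k$ contours of size $k$. So for small $p$,
\[
\E\Sigma\le\exp\Big(\sum_\gamma w(\gamma)e^{w(\gamma)}\bar p^{\,|\gamma|}\Big)\le e^{\eps m^{d-1}/4}.
\]
Expanding a product shows that each such family satisfies $\exp(\sum w(\gamma))\le\Sigma$. By Markov's inequality, with probability at least $1-e^{-\eps m^{d-1}/4}$, every such family has $\sum|A_\gamma|\le\eps m^d/2$.

Work on this event. Let $\sigma$ be a minimizer and put $f_i=\sigma_i^{-1}g_i$. Decompose the boundary of a level set $U$ of $f$ into contours. Then $\min(|U|,m^d-|U|)\le\sum|A_\gamma|$.

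Fix one of these contours, and multiply $\sigma$ on $A_\gamma$ on the right by a uniform element. Only the constraints on $\gamma$ are affected, and each becomes satisfied with probability $1/|\bar G|$. So $\sigma$ satisfies at least $|\gamma|/|\bar G|$ of them. Those links are wrong, because $f$ changes across $\gamma$.

It follows that the contours that are not dense have total size at most $2|\bar G|cm^{d-1}$. For small $c$ they contribute at most $\eps m^d/2$ to $\sum|A_\gamma|$. Hence each level set has density at most $\eps$ or at least $1-\eps$. One of them has density at least $1/|\bar G|$, so $\sigma$ is $\eps$-accurate.
\end{proof}

\begin{lemma}\label{lem:fast}
For every $d\ge1$ there is a deterministic decoder for cubes of side $M$, with running time $O(M^d)$, that is $C_d\beta$-accurate whenever at most $\beta M^{d-1}$ links are wrong.
\end{lemma}

\begin{proof}
For $d=1$, multiply links along the line. For $d\ge2$, write sites as $(j,y)$ with $1\le j\le M$. Let $P_j(y)$ be the product of the links from $(1,y)$ to $(j,y)$. For all but a fraction $\beta$ of the $y$, it equals $g_{(1,y)}g_{(j,y)}^{-1}$ for every $j$.

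Decode each slice $j$ by induction, obtaining $\sigma^j$, and put $f^j(y)=P_j(y)\sigma^j(y)$. Each $f^j$ estimates $h(y)=g_{(1,y)}$ up to a shift. Its error fraction, averaged over $j$, is at most $(1+C_{d-1})\beta$. It remains to select a good $j$.

Build in linear time a bounded-degree graph on the $y$'s in which each set $U$ of at most half the vertices has at least $c|U|$ outgoing edges. For this, take a Gabber--Galil expander~\cite{GG} and merge its vertices in groups of bounded size. Let $\Phi(f)$ list $f(y)f(y')^{-1}$ over the edges $yy'$ of this graph. The lists $\Phi(f)$ and $\Phi(h)$ differ exactly on the edges where $f^{-1}h$ changes. So their Hamming distance is comparable, up to constants, to the number of errors of $f$ under the best shift.

Let $b$ be the average distance from $\Phi(f^j)$ to $\Phi(h)$. The coordinatewise plurality of the $\Phi(f^j)$ is within $2b$ of $\Phi(h)$. The list $\Phi(f^j)$ nearest to the plurality is therefore within $5b$ of $\Phi(h)$. For that $j$, output $P_k(y)^{-1}f^j(y)$ at $(k,y)$.
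\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

Let $\eps<1/8$, and suppose that we have an $(\eps/2^{d+1},c_1,p)$-reliable decoder for side $2s$. We construct an $(\eps,c,p)$-reliable decoder for side $m$, with $c=c(c_1,\eps)$, in the regime
\begin{equation}\label{eq:regime}
s\to\infty,\qquad s=o(m),\qquad \log m=o(s^{d-1}).
\end{equation}
Decode each of the $M^d$ subcubes $si+[0,2s)^d$ contained in the cube, where $M\sim m/s$. Call the outputs $\sigma^i$. Link adjacent subcubes by the plurality value of $(\sigma^i_x)^{-1}\sigma^j_x$ on their overlap. If both outputs are accurate, with shifts $h_i$ and $h_j$, then this link is $h_ih_j^{-1}$. Apply Lemma~\ref{lem:fast} to these links to get $\hat h_i$, and output $\sigma_x^i\hat h_i$ on $si+[0,s)^d$.

Fix a small $\beta>0$. Suppose that the random set is unsafe in at least $\beta M^{d-1}$ subcubes. Then $k=\lceil3^{-d}\beta M^{d-1}\rceil$ of them have indices in the same class modulo $3$, and such subcubes are independent. By~\eqref{eq:regime}, this has probability at most
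\[
\big(M^de^{-c_1(2s)^{d-1}}\big)^k\le e^{-cm^{d-1}}.
\]
For small $c$, the $cm^{d-1}$ additional wrong links exceed the budget $c_1(2s)^{d-1}$ in at most $\beta M^{d-1}$ subcubes. So at most $4d\beta M^{d-1}$ of the new links are wrong. The final error fraction is at most $\eps/2+O(\beta)+o(1)\le\eps$. Apart from the calls to the smaller decoder, the time is $O(m^d)$.

Start with Lemma~\ref{lem:peierls} at side $2\lceil(\log\log m)^2\rceil$. Apply the construction once to reach side $2\lceil(\log m)^2\rceil$, and once more to reach side $m$. At the smallest side there are $m^{o(1)}$ possible inputs and $m^{o(1)}$ labelings. We tabulate all the answers at the outset, after which each call costs the time needed to read its input. The total time is $O(m^d)$.\qed

\section{Posterior measures}\label{sec:post}

\subsection{Decoupling}

Let $\cT=\bigcap_k\sigma(Y,\theta_{\Lambda_k^c})$, so that $\mu_x=\E[\theta_x|\cT]$.

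\begin{lemma}\label{lem:decouple}
As $|x-y|_\infty\to\infty$, we have $\E[\theta_x\otimes\theta_y|\cT]-\mu_x\otimes\mu_y\to0$ in $L^1$. Consequently, as the cube $\Lambda$ grows,
\[
\avg_{x\in\Lambda}\big(\mathbf 1\{\phi_x=\theta_x\}-\mu_x(\phi_x)\big)\to0\quad\text{in }L^2,
\]
uniformly over $\cT$-measurable $\phi\in G^\Lambda$.
\end{lemma}

\begin{proof}
Let $|x-y|_\infty>2k$. Condition on $Y$ and on the spins at distance at least $k$ from both points. Then $\theta_x$ and $\theta_y$ are independent, with laws $\mu^{(k)}_x$ and $\mu^{(k)}_y$. Take the conditional expectation given $\cT$ and let $k\to\infty$. The second claim follows by expanding the square.
\end{proof}

\subsection{Gaussian smoothing}

The observations at \emph{level} $t>0$ are $X_e=Y_e+\sqrt t\,W_e$, where the $W_e$ are independent standard Gaussian vectors in $\R[G]$. Let $\P_t$ be the law of $\omega=(\theta,X)$, and define $\cT^t$, $\mu^t$ and $\err_t$ with $X$ in place of $Y$. We couple the levels by adding independent noise. Then $\mu^t=\E[\mu^s|\cT^t]$ for $0\le s<t$, where $\mu^0=\mu$. In particular $\mu^t$ is $N$-invariant.

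Taking the largest coordinate of each $X_e$ produces the original model at some $\delta_t<\delta$, with $\delta_t\to\delta$ as $t\to0$. Hence, for $\delta\notin\cD$,
\begin{equation}\label{eq:smooth}
\E|\mu_0-\mu_0^t|^2\le Q(\delta)-Q(\delta_t)\longrightarrow0\qquad(t\to0).
\end{equation}

The noise variables $Z_{uv}=\theta_u^{-1}X_{uv}\theta_v$ are i.i.d.\ with law $\nu_\delta*N(0,tI)$, and they are independent of $\theta$. A \emph{gauge transformation} $\gamma\in G^{\Z^d}$ maps $\theta_x$ to $\gamma_x\theta_x$ and $X_{uv}$ to $\gamma_uX_{uv}\gamma_v^{-1}$. It preserves $\P_t$, fixes $Z$, and maps $\mu^t_x$ to $\gamma_x\mu^t_x$. We use three known facts.
\begin{enumerate}
\item[(G1)] Let $P$ be the convolution of $N(0,tI)$ with a law supported in a ball of radius $b$ in $\R^k$. Then $\KL(P'\|P)\le C\int|\nabla\log\frac{dP'}{dP}|^2dP'$ for all $P'$. The constant depends only on $k$, $b$ and a compact subinterval of $(0,\infty)$ containing $t$~\cite{BGMZ}. The inequality passes to products of copies of $P$ with the same constant.
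\item[(G2)] These products satisfy $W_2^2(P',P^{\otimes n})\le C'\KL(P'\|P^{\otimes n})$, with $C'$ independent of $n$~\cite{OV}. Here $W_2$ is the quadratic transport distance.
\item[(G3)] Let $V$ take finitely many values, let $S$ be a square-integrable random vector, and let $S_s=S+\sqrt s\,W$, with $W$ an independent standard Gaussian vector. If $p_s$ is the density of $S_s$, then de Bruijn's identity (see~\cite{GSV}) gives, for $s>0$,
\[
\frac{d}{ds}\Inf(V;S_s)=-\frac12\,\E\Big|\nabla\log\frac{p_s(\cdot|V)}{p_s}(S_s)\Big|^2 .
\]
\end{enumerate}

\begin{lemma}\label{lem:contract}
For each $t>0$ there is $c>0$ with the following property. For every box $\Lambda$, every finite-valued $V$ coupled arbitrarily with $Z$, and an independent standard Gaussian vector $W$,
\[
\Ent(V\,|\,Z_\Lambda+\sqrt t\,W)\ge c\,\Ent(V).
\]
\end{lemma}

\begin{proof}
Let $I(s)=\Inf(V;Z_\Lambda+\sqrt s\,W)\le\Ent(V)$. By (G1) and (G3), $I'\le-I/(2C)$ on $(0,t]$. So $I(t)\le e^{-t/(2C)}\Ent(V)$.
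\end{proof}

\subsection{Regular levels}

Call $t$ \emph{regular} if there is a measurable function $\Psi$ of $X$ alone such that, almost surely, $\mu^t=\Psi(X)g$ for some $g\in G$.

\begin{lemma}\label{lem:regular}
Almost every $t>0$ is regular.
\end{lemma}

\begin{proof}
For a finite set $A$ of edges write $\nabla\theta_A=(\theta_u\theta_v^{-1})_{uv\in A}$. We first show that
\[
b(t)=\E\big|\P(\nabla\theta_A=\cdot\,|\cT^t)-\P(\nabla\theta_A=\cdot\,|X)\big|^2
\]
vanishes for almost every $t$ in any given compact subinterval of $(0,\infty)$.

Let $\Lambda=\Lambda_R$ and $V=\theta_{\partial\Lambda}$. For a translate $A'$ of $A$ inside $\Lambda$, put $I_{A'}=\Inf(V;X_{A'}|X_{\Lambda\setminus A'})$. Apply (G1) to the conditional law of $X_{A'}$, sum over $A'$, and use (G3). This gives $\sum_{A'}I_{A'}\le-C\frac d{dt}\Inf(V;X_\Lambda)$. Therefore
\begin{equation}\label{eq:area}
\int\sum_{A'}I_{A'}\,dt\le C\,\Ent(V)=O(R^{d-1}).
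\end{equation}

Let $P_1$ and $P_0$ be the laws of $\nabla\theta_{A'}$ given $(V,X_{\Lambda\setminus A'})$ and given $X_{\Lambda\setminus A'}$. The channel from $\nabla\theta_{A'}$ to $X_{A'}$ is injective on signed measures, because $\nu_\delta$ is invertible and translates of a Gaussian are linearly independent. Pinsker's inequality thus gives $\E\|P_1-P_0\|_1^2\le CI_{A'}$. Updating both laws by the observation $X_{A'}$ at most doubles their expected $\ell_1$ distance.

Finally, $\sigma(X_\Lambda)\subseteq\sigma(X)\subseteq\cT^t\subseteq\sigma(X,\theta_{\Lambda_{R-1}^c})$. By orthogonality of martingale increments and the Markov property,
\[
b(t)\le\E\big|\P(\nabla\theta_{A'}=\cdot\,|X_\Lambda,V)-\P(\nabla\theta_{A'}=\cdot\,|X_\Lambda)\big|^2\le C\sqrt{I_{A'}} .
\]
The number of translates is of order $R^d$, so~\eqref{eq:area} forces $\int b^2dt=0$.

Thus, for almost every $t$, the law of $\nabla\theta$ given $\cT^t$ is a function of $X$. Given $X$, the law of $\theta$ is a Gibbs measure for a nearest-neighbor interaction that is invariant under right multiplication. The measure $\lambda=\P(\theta\in\cdot\,|\cT^t)$ is almost surely an extremal Gibbs measure, and decompositions into extremal measures are unique \cite[Section~7.3]{Geo}. The average of the $|G|$ right translates of $\lambda$ is determined by the law of $\nabla\theta$, hence by $X$. By uniqueness, $X$ determines the orbit of $\lambda$, and so the orbit $\mu^tG$. Let $\Psi(X)$ be the lexicographically first element of that orbit.
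\end{proof}

\section{Analysis of couplings: proof of Theorem~\ref{thm:finite}}\label{sec:join}

Choose $\Delta>0$ with $\E|\mu_0-\mu_0g|^2>4\Delta$ for all $g\notin N$. By~\eqref{eq:smooth}, the same inequality holds at all small levels, and we use only such levels. Fix $0<\eps<\min(\Delta/6,1/10)$. Fix $t$ such that $t$ and $3t$ are regular, and write $\mu$ for $\mu^t$.

\subsection{Couplings and alignment}

For a window size $k$, let $\|\cdot\|_x$ and $\langle\cdot,\cdot\rangle_x$ denote averages over $x+\Lambda_k$. A \emph{coupling} is a pair $\omega=(\theta,X)$, $\omega'=(\theta',X')$ in which both members have law $\P_t$. Its \emph{cost on $\Lambda$} is $\E|X_\Lambda-X'_\Lambda|^2/|\Lambda|$. Writing $\mu'$ for the field associated with $\omega'$, define the pseudometric
\[
D_{x,y}(\omega,\omega')=\min_{g\in G}\max\big(\|\mu g-\mu'\|_x,\ \|\mu g-\mu'\|_y\big).
\]
Applying the same uniform gauge transformation to both members changes neither the cost nor $D$. We may therefore assume that a coupling is gauge-invariant.

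\begin{lemma}\label{lem:base}
Fix $k$ and $|v|_\infty\le1$. As $R\to\infty$ and $\rho\to0$, we have $\avg_{x\in\Lambda_R}\E D_{x,x+v}\to0$, uniformly over couplings of cost at most $\rho$ on $\Lambda_R$. This holds at any regular level.
\end{lemma}

\begin{proof}
Approximate the restriction of $\Psi$ to $\Lambda_{k+1}$, within $\eta$ in $L^2(\P_t)$, by a Lipschitz function of finitely many $X_e$. Use the translate of this approximation at each $x$, for both members. The average is at most $2\eta+C_{k,\eta}(\sqrt\rho+1/R)$.
\end{proof}

In the rest of this section, $o(1)$ denotes a quantity that tends to zero when $R\to\infty$ and $\rho\to0$, and then $k\to\infty$, uniformly over the couplings considered. A property of $x$ is \emph{typical} if its failure probability, averaged over $x\in\Lambda_R$, is $o(1)$.

Say that a field $f$ is \emph{aligned} with $f'$ at $x$ if
\[
\langle f,f'\rangle_x\ge\langle fg,f'\rangle_x+\Delta\qquad\text{for all }g\notin N.
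\]
Let $f'=\mu^s$, and let $f$ be either $\theta$ or $\mu^{s'}$ with $s'<s$. Then $\E\langle f_0-f_0g,f'_0\rangle=\frac12\E|f_0'-f_0'g|^2>2\Delta$. By the ergodic theorem, such pairs are typically aligned.

\begin{lemma}\label{lem:rigid}
Let $f,f',h,h'$ be fields of laws on $G$. Suppose that, at $x$, $f$ is aligned with $f'$ and $h$ with $h'$. If $\|fa-h\|_x\le\eps$ and $\|f'b-h'\|_x\le\eps$, then $aN=bN$.
\end{lemma}

\begin{proof}
Otherwise, with all inner products taken at $x$,
\[
\langle h,h'\rangle\le\langle fab^{-1},f'\rangle+2\eps\le\langle f,f'\rangle-\Delta+2\eps
\le\langle ha^{-1}b,h'\rangle-\Delta+4\eps\le\langle h,h'\rangle-2\Delta+4\eps,
\]
which is impossible.
\end{proof}

\subsection{The relative shift has low entropy}

Say that a level $s$ has \emph{advice exponent} $a$ if the following holds. For each large $R$ there is a function $U$ of the configuration, with at most $\exp(R^{-a}|\Lambda_R|)$ values, and there is an estimator $\hat\mu(X_{\Lambda_R},U)$, such that $\E\|\hat\mu-\mu^s\|^2_{\Lambda_R}\to0$. Every level has every advice exponent $a<1$: take $U=\theta_{\partial\Lambda_R}$ and use martingale convergence.

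\begin{proposition}\label{prop:entropy}
Suppose that level $3t$ has advice exponent $a$. Let $(\omega,\omega')$ be a gauge-invariant coupling of cost at most $\rho$ on $\Lambda=\Lambda_R$, where $\rho\ge R^{-a}$. On an extension of the probability space there are a finite-valued variable $V$, functions $\hat\kappa_x(V)\in\bar G$, and a coupling $(\omega^-,\omega^+)$ with the following properties.
\begin{enumerate}
\item[(i)] Each of $\omega^-$ and $\omega^+$, taken alone, is independent of $V$.
\item[(ii)] The cost of $(\omega^-,\omega^+)$ on $\Lambda$ is at most $C\rho$, where $C$ depends only on $t$ and the model.
\item[(iii)] Typically $x$ is \emph{good}, meaning that $\theta$ is aligned with $\mu$ at $x$ and
\[
\|\mu\hat\kappa_x-\mu'\|_x\le\eps,\qquad\|\mu^--\mu\|_x\le\eps,\qquad\|\mu^+-\mu'\|_x\le\eps .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa_x\in\bar G$ minimize $\|\mu\kappa-\mu'\|_x$. By Lemma~\ref{lem:base}, the minimum is typically at most $\eps$. The field $\kappa$ is unchanged by gauge transformations. So $\theta$ is independent of $(Z,\kappa)$, and $\theta'$ is independent of $(Z',\kappa)$.

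\smallskip\noindent\emph{Step 1: decoding $\kappa$ at a noisier level.}
Take fresh independent standard Gaussian fields $W,W'$, and put
\[
\tilde X=X+\sqrt t\,(W-W'),\qquad \tilde X'=X'+\sqrt t\,(W-W').
\]
This is a coupling at level $3t$ with the same cost. Denote its fields by $\tilde\mu$ and $\tilde\mu'$. Typically $\|\tilde\mu b-\tilde\mu'\|_x\le\eps$ for some $b$. Lemma~\ref{lem:rigid}, applied to $(\mu,\tilde\mu)$ and $(\mu',\tilde\mu')$, shows that typically $bN=\kappa_x$.

Let $U$ and $\hat\mu$ be the advice and the estimator for $(\theta',\tilde X')$. Typically $\|\tilde\mu\kappa_x-\hat\mu\|_x\le2\eps$ and $\theta$ is aligned with $\tilde\mu$. Since $\Delta>4\eps$, every maximizer of $g\mapsto\langle\theta g,\hat\mu\rangle_x$ then lies in the class $\kappa_x$. So $\kappa_x$ is typically recovered from $(\theta,\tilde X'_\Lambda,U)$.

By Markov's inequality, there is a deterministic set $\Lambda'\subseteq\Lambda$ of density $1-o(1)$ on which the error probability is uniformly $o(1)$. Since $\Ent(U)\le\rho|\Lambda|$, Fano's inequality gives
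\begin{equation}\label{eq:fano}
\Ent(\kappa_\Pi\,|\,\theta,\tilde X'_\Lambda)\le\rho|\Lambda|+o(1)|\Pi|\qquad\text{for all }\Pi\subseteq\Lambda'.
\end{equation}

\smallskip\noindent\emph{Step 2: removing the conditioning.}
Put $O=X_\Lambda+\sqrt t\,W_\Lambda$ and $M=X_\Lambda-X'_\Lambda+\sqrt t\,W'_\Lambda$. Then $O-M=\tilde X'_\Lambda$. Since $W'$ is independent of $(\omega,\omega',W)$, the Gaussian capacity bound gives
\[
\Inf(\kappa_\Pi;M\,|\,\theta,O)\le\Inf(X_\Lambda-X'_\Lambda;M)\le\frac{\rho|\Lambda|}{2t}.
\]
Given $\theta$, observing $O$ amounts to observing $Z_\Lambda$ plus independent Gaussian noise of variance $t$. As $\theta$ is independent of $(Z,\kappa)$, Lemma~\ref{lem:contract} yields
\[
c\,\Ent(\kappa_\Pi)\le\Ent(\kappa_\Pi\,|\,\theta,O)\le\Ent(\kappa_\Pi\,|\,\theta,\tilde X'_\Lambda)+\frac{\rho|\Lambda|}{2t}.
\]
Together with~\eqref{eq:fano}, this gives a constant $C_0$ and a number $\eta=o(1)$ such that
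\begin{equation}\label{eq:lowent}
\Ent(\kappa_\Pi)\le C_0\rho|\Lambda|+\eta|\Pi|\qquad\text{for all }\Pi\subseteq\Lambda'.
\end{equation}

\smallskip\noindent\emph{Step 3: choosing $V$.}
Let $\Pi\subseteq\Lambda'$ maximize $\Ent(\kappa_\Pi)-2\eta|\Pi|$, and set $V=\kappa_\Pi$. Comparison with the empty set gives $2\eta|\Pi|\le\Ent(V)$. Then~\eqref{eq:lowent} gives $\Ent(V)\le2C_0\rho|\Lambda|$. Comparison with $\Pi\cup\{x\}$ gives $\Ent(\kappa_x|V)\le2\eta$ for $x\in\Lambda'$. So the most likely value $\hat\kappa_x(V)$ of $\kappa_x$ given $V$ typically equals $\kappa_x$.

\smallskip\noindent\emph{Step 4: transport.}
Given $V$, transport $Z_\Lambda$ optimally to a vector $Z^-_\Lambda$ with the unconditioned product law. Do this without looking at $\theta$, and draw $Z^-$ afresh outside $\Lambda$. Let $\omega^-$ have spins $\theta$ and noise $Z^-$. Then $\omega^-$ has law $\P_t$ given $V$. By (G2),
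\[
\E|X^-_\Lambda-X_\Lambda|^2\le C'\,\Inf(V;Z_\Lambda)\le2C'C_0\rho|\Lambda| .
\]
Construct $\omega^+$ from $\omega'$ in the same way. This proves (i) and (ii).

By Lemma~\ref{lem:base}, typically $\|\mu^-b-\mu\|_x\le\eps$ for some $b$. The same field $\theta$ is typically aligned with both $\mu^-$ and $\mu$, and then Lemma~\ref{lem:rigid} gives $b\in N$. The same argument applies to $\mu^+$ and $\mu'$. This proves (iii).
\end{proof}

\subsection{From one scale to the next}

Let $\mathbf P(\ell,R,\rho)$ be the statement that every coupling of cost at most $\rho$ on $\Lambda_{4R}$ satisfies
\[
\avg_{x\in\Lambda_R}\P(D_{x,x+v}>\eps)\le\eps\qquad\text{for all }|v|_\infty\le\ell .
\]

\begin{proposition}\label{prop:step}
Suppose that level $3t$ has advice exponent $a$. There is $C_1$ with the following property. For every integer $J\ge4$ and every large enough $k$, there are $\rho_0,R_0$ such that $\mathbf P(1,R,\rho_0)$ holds for $R\ge R_0$, and
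\[
\mathbf P(\ell,R,\rho)\ \Longrightarrow\ \mathbf P\Big(J\ell,\,4R,\,\frac{\rho}{C_1J}\Big)
\]
whenever $R\ge R_0$, $J\ell\le4R$ and $C_1JR^{-a}\le\rho\le\rho_0$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:base}. For the second, put $T=\lceil2\cdot3^dJ/\eps\rceil$ and $\rho'=\rho/(C_1J)$. Take a gauge-invariant coupling of cost at most $\rho'$ on $\Lambda_{16R}$, and apply Proposition~\ref{prop:entropy} in that box. We claim that
\begin{equation}\label{eq:claim}
\sum_{y\in\Lambda_{8R}}\P(\hat\kappa_y\ne\hat\kappa_{y+v})\le\frac{|\Lambda_{12R}|}{T}\qquad\text{for all }|v|_\infty\le\ell .
\end{equation}

We first explain why this suffices. Any $v$ with $|v|_\infty\le J\ell$ is a sum of $J$ vectors of $\Lambda_\ell$ whose partial sums lie in $\Lambda_{4R}$. So~\eqref{eq:claim} gives
\[
\avg_{x\in\Lambda_{4R}}\P(\hat\kappa_x\ne\hat\kappa_{x+v})\le3^dJ/T\le\eps/2.
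\]
If $x$ and $x+v$ are good and $\hat\kappa_x=\hat\kappa_{x+v}$, then $D_{x,x+v}(\omega,\omega')\le\eps$. Goodness is typical, so the conclusion follows.

Next we record a separation property. If $y$ is good and $g$ is not in the class $\hat\kappa_y$, then alignment and Cauchy--Schwarz give $\|\mu g-\mu\hat\kappa_y\|_y\ge\Delta$. Hence $\|\mu^-g-\mu^+\|_y\ge\Delta-3\eps>3\eps$. Thus
\begin{equation}\label{eq:big}
y,\ y+v\text{ good and }\hat\kappa_y\ne\hat\kappa_{y+v}\quad\Longrightarrow\quad D_{y,y+v}(\omega^-,\omega^+)>3\eps .
\end{equation}

\smallskip\noindent\emph{A reversible chain.}
Draw $\omega_0\sim\P_t$. Independently, draw i.i.d.\ labels $(z_j,V_j,o_j)$ for $1\le j\le T$, with independent components: $z_j$ is uniform in $\Lambda_{12R}$, $V_j$ has the law of $V$, and $o_j$ is a fair coin. Each label specifies a coupling as follows. Condition $(\omega^-,\omega^+)$ on $V=V_j$, translate both members so that site $z_j$ moves to the origin, and swap them if $o_j$ is heads. Generate $\omega_j$ from $\omega_{j-1}$ by the transition kernel of this coupling.

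By Proposition~\ref{prop:entropy}(i), the kernel preserves $\P_t$ for every value of the label. Therefore the $j$th label is independent of $(\omega_0,\dots,\omega_{j-1})$, and it is also independent of $(\omega_j,\dots,\omega_T)$.

Because of the coin, the averaged kernel $K$ is self-adjoint in $L^2(\P_t)$. Since $1-\lambda^j\le j(1-\lambda)$ on $[-1,1]$, every $f\in L^2(\P_t)$ satisfies
\[
\E|f(\omega_j)-f(\omega_0)|^2=2\langle f,(1-K^j)f\rangle\le j\,\E|f(\omega_1)-f(\omega_0)|^2 .
\]
This is the Markov type inequality of~\cite{Ball}. Averaging over $z_1$ shows that one step has cost at most $(4/3)^dC\rho'$ on $\Lambda_{4R}$. Hence every pair $(\omega_i,\omega_j)$ has cost at most $T(4/3)^dC\rho'$ there. This is at most $\rho$ for a suitable $C_1$ that does not depend on $J$ or $k$. So $\mathbf P(\ell,R,\rho)$ applies to all these pairs.

\smallskip\noindent\emph{Proof of~\eqref{eq:claim}.}
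Suppose that it fails for some $v$, and fix $x\in\Lambda_R$. Since $x+\Lambda_{12R}\supseteq\Lambda_{8R}$, the event $\hat\kappa_{x+z_j}(V_j)\ne\hat\kappa_{x+z_j+v}(V_j)$ has probability greater than $1/T$. Thin it with an independent coin to an event $A_j$ of probability exactly $1/T$. The $A_j$ are independent, so their union has probability greater than $1/2$.

Write $D(i,j)=D_{x,x+v}(\omega_i,\omega_j)$. The triangle inequality gives
\[
D(j-1,j)\le D(0,j-1)+D(0,T)+D(j,T).
\]
Using the two independence properties of the $j$th label, we obtain
\begin{align*}
\frac12\le{}&\sum_{j=1}^T\P\big(A_j,\ D(j-1,j)\le3\eps\big)+\P\big(D(0,T)>\eps\big)\\
&+\frac1T\sum_{j=1}^T\Big[\P\big(D(0,j-1)>\eps\big)+\P\big(D(j,T)>\eps\big)\Big].
\end{align*}
Average over $x\in\Lambda_R$. By~\eqref{eq:big}, the first sum contributes $T\cdot o(1)$. By $\mathbf P(\ell,R,\rho)$, the other terms contribute at most $3\eps<3/10$. The parameters $k,\rho_0,R_0$ are chosen after $T$, so this is a contradiction.
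\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

We first turn $\mathbf P(\ell,R,\rho)$ into an estimator. Draw $\omega'$ from the conditional law of $\omega$ given $X_{\Lambda_{4R}}$, conditionally independently of $\omega$. This coupling has cost zero, and $\mu'$ is a randomized function of $X_{\Lambda_{4R}}$. Some $x\in\Lambda_R$ satisfies $\avg_{v\in\Lambda_\ell}\P(D_{x,x+v}>\eps)\le\eps$.

For large $k$, the field $\theta$ is aligned with $\mu$ at $x$ with probability at least $1-\eps$. On that event at most one class $gN$ satisfies $\|\mu g-\mu'\|_x\le\eps$. So one shift serves all $v$ with $D_{x,x+v}\le\eps$. Translating $x$ to the origin, we get for large $\ell$
\[
\err_t(\ell,5R)\le\eps^2+4\eps+O(k/\ell)\le6\eps .
\]
Now iterate Proposition~\ref{prop:step}. If level $3t$ has advice exponent $a$, then for each $J>4$ and all large $j$,
\begin{equation}\label{eq:iterate}
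R\ge(J/4)^j\ \text{ and }\ \rho_0R^a\ge(C_1J)^j\quad\Longrightarrow\quad\err_t(J^j,5\cdot4^jR)\le6\eps .
\end{equation}
Choose a small $t$ such that $t$, $3t$ and $9t$ are regular. We use~\eqref{eq:iterate} twice.

\smallskip\noindent\emph{First use.} Level $9t$ has advice exponent $9/10$. Apply~\eqref{eq:iterate} at level $3t$, with $J$ large and $R=\lceil J^{8j/7}\rceil$. It gives $\err_{3t}(\ell,\ell^{6/5})\le6\eps$ for all large powers $\ell$ of $J$.

Given a large $R'$, let $\ell$ be the largest such power below $R'^{\,4/5}$. Then $\ell^{6/5}=o(R')$. Tile all but a vanishing fraction of $\Lambda_{R'}$ by translates of $\Lambda_\ell$, run the estimator on each tile, and let $U$ list the best shifts. The logarithm of the number of values of $U$ is $O(R'^{-4d/5}|\Lambda_{R'}|)$, and $4d/5>3/2$. Since $\eps$ is arbitrary, level $3t$ has advice exponent $3/2$.

\smallskip\noindent\emph{Second use.} Apply~\eqref{eq:iterate} at level $t$, with $a=3/2$ and $R=\lceil(J/4)^j\rceil$, where $J$ is so large that $(J/4)^{3/2}>C_1J$. As $5\cdot4^jR\le10J^j$ and $\eps$ is arbitrary, $\liminf_\ell\err_t(\ell,10\ell)=0$.

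\smallskip
Finally, $X$ can be simulated from $Y$. So $\err(\ell,10\ell)\le2\err_t(\ell,10\ell)+2\E|\mu^0_0-\mu_0^t|^2$. Let $t\to0$ and use~\eqref{eq:smooth}.\qed

\section{Lower bounds: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For (a), apply Lemma~\ref{lem:decouple} to $\phi=\hat\theta g$ for each $g$. This gives $\ov\le\avg_x\max_h\mu_x(h)+o(1)$ in $L^1$.

Call an edge \emph{erased} if $\xi_e$ is drawn from the uniform component of $\nu_\delta$. For (b), cut $\Lambda_n$ into $K$ slabs of nearly equal thickness. Let $E_0$ be the set of edges between slabs, so that $|E_0|\le K(2n+1)^{d-1}$. Suppose that all of $E_0$ is erased, or randomized by an adversary. Then the law of $(\theta,Y_{\Lambda_n})$ is unchanged if each slab of $\theta$ is multiplied on the right by its own uniform element.

With respect to these elements, the fraction of sites with $\hat\theta_xg=\theta_x$ is a nearly uniform average of $K$ independent variables in $[0,1]$, each of mean $1/|G|$. So $\E\ov\le1/|G|+\eps/2$ for large $K$. Since $\ov\ge1/|G|$, Markov's inequality gives $\P(\ov\le1/|G|+\eps)\ge1/2$. In the original model, all of $E_0$ is erased with probability $(1-\delta)^{|E_0|}$. This proves (b).

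For (c), parallel hyperplanes give $r$ disjoint cuts separating $u$ from $v$. At least $r/2$ of them contain at most $2c\log r$ edges that were read. Given $(\theta,Y)$ and the coins of the algorithm, edges are erased independently, each with probability at least $(1-\delta)/|G|$. For small $c$, each of these cuts has all its read edges erased with probability at least $r^{-1/2}$. So some cut has this property with probability $1-o(1)$.

Reveal to the algorithm which of the read edges are erased. On the above event, its posterior is invariant under right multiplication of the spins on one side of that cut. Hence $\theta_u\theta_v^{-1}$ is conditionally uniform.\qed

\section{The group $\Z_2$: proof of Theorem~\ref{thm:z2}}\label{sec:z2}

In this section spins are real numbers $\pm1$.

\subsection{Side information}

Let $\Lambda=\Lambda_R$, and let $S^\eta$ be the side information~\eqref{eq:side} on $\Lambda$ with $L=2R+1$. Put
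\[
K^\eta=\E[\theta\theta^\top|Y_\Lambda,S^\eta],\qquad\bar K^\eta=\E[\theta\theta^\top|Y_\Lambda,S^\eta,\theta_{\partial\Lambda}],\qquad\|A\|^2=\avg_{u,v\in\Lambda}A_{uv}^2.
\]
We claim that, for every $k$,
\begin{equation}\label{eq:wiredside}
\E\|\bar K^\eta-mm^\top\|^2\le C\sqrt{k^d(\eta+1/|\Lambda|)}+e(k,R),\qquad\lim_{k\to\infty}\limsup_{R\to\infty}e(k,R)=0.
\end{equation}

Let $\cF$ be generated by $Y_\Lambda$, $\theta_{\partial\Lambda}$ and the spins at sites that have a coordinate in $k\Z$. Given $\cF$, the remaining spins split into independent groups of size at most $k^d$. Put $m^\cF=\E[\theta|\cF]$ and $\zeta=\theta-m^\cF$. Let $\zeta'$ be a conditionally independent copy of $\zeta$ given $(\cF,S^\eta)$. Then $\Inf(\zeta;\zeta'|\cF)\le\Inf(\theta;S^\eta|\cF)\le\eta|\Lambda|/4$.

If $\zeta$ and $\zeta'$ were independent given $\cF$, Hoeffding's lemma would give $\E\exp\big((\zeta\cdot\zeta')^2/(16k^d|\Lambda|)\big)\le\sqrt2$. The variational formula for relative entropy therefore gives
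\[
\E(\zeta\cdot\zeta'/|\Lambda|)^2\le16k^d(\eta/4+1/|\Lambda|).
\]
The left side is $\E\|\E[\zeta\zeta^\top|\cF,S^\eta]\|^2$, and its square root bounds $\E\avg_x\E[\zeta_x|\cF,S^\eta]^2$. So the mean square distance from $\E[\theta\theta^\top|\cF,S^\eta]$ to $m^\cF(m^\cF)^\top$ is bounded by the first term of~\eqref{eq:wiredside}. By martingale convergence, $m^\cF$ and $m^\partial=\E[\theta|Y_\Lambda,\theta_{\partial\Lambda}]$ both approach $m$ in averaged mean square, as $R\to\infty$ and then $k\to\infty$. Replace $m^\cF$ by $m^\partial$ and condition on $(Y_\Lambda,S^\eta,\theta_{\partial\Lambda})$ to obtain~\eqref{eq:wiredside}.

Since $\E\|K^\eta\|^2\le\E\|\bar K^\eta\|^2$ and $\E\|mm^\top\|^2\to q^2$, we get $q_{\star\star}\le q$. In the other direction, the I-MMSE identity~\cite{GSV} reads
\[
\frac d{d\eta}\Inf(\theta_{\partial\Lambda};S^\eta|Y_\Lambda)=\frac{|\Lambda|}4\,\E\|\bar K^\eta-K^\eta\|^2 .
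\]
Thus $\int_0^\infty\E\|\bar K^\eta-K^\eta\|^2d\eta=O(1/R)$. With~\eqref{eq:wiredside}, this yields $\eta_R\le R^{-1/2}$ such that
\begin{equation}\label{eq:freeside}
\E\|K^{\eta_R}-mm^\top\|^2\to0 .
\end{equation}
Monotonicity in $\eta$ gives $q_{\star\star}\ge q$, and so $q_{\star\star}=q$.

For $\delta\notin\cD$, Theorem~\ref{thm:pair} shows that $\E|\E[\theta_u\theta_v|Y]|-\E|m_um_v|\to0$. Approximating $m$ by local functions shows that $\E|m_um_v|\to(\E|m_0|)^2$, which is positive exactly when $q>0$. The set $\cD$ is countable and contains no $\delta<\delta_c$. Hence $\tilde\delta_c=\delta_c$, which proves (a).

For (b), let $\hat m\in[-1,1]^\Lambda$ minimize $\|K^{\eta_R}-\hat m\hat m^\top\|$. Use~\eqref{eq:freeside} and the elementary inequality
\[
\|\hat m-m\|_\Lambda^2\,\|\hat m+m\|_\Lambda^2\le2\|\hat m\hat m^\top-mm^\top\|^2
\]
to get $\E\min_\pm\|\hat m\pm m\|^2_\Lambda\to0$. Take $\ell=\lfloor L/20\rfloor$ and $R=10\ell$. For fixed $\eta>0$ and large $L$, the observations $S^{\eta_R}$ can be simulated from~\eqref{eq:side}. So $\err(\ell,10\ell)\to0$ as $L\to\infty$ when $F$ may read the side information inside $\Lambda_{10\ell}$. Quantizing its inputs makes $F$ a finite table. The proof of Theorem~\ref{thm:main} used the hypothesis $\delta\notin\cD$ only through this convergence, so (b) follows.

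\subsection{The planar case}

Let $d=2$, $\Lambda=\Lambda_R$ and $\tanh\beta=\delta$. Let $\mathcal Z^{\rm f}(\xi)$ be the partition function of the weights $\exp(\beta\sum\xi_{uv}\sigma_u\sigma_v)$ on $\Lambda$. Let $\mathcal Z^{\rm w}(\xi)$ be the same sum restricted to $\sigma=1$ on $\partial\Lambda$. Then $\Phi=\log(\mathcal Z^{\rm f}/\mathcal Z^{\rm w})$ lies in $[0,CR]$.

For $e=uv$, let $b_e^{\rm f}=\E[\theta_u\theta_v|Y_{\Lambda\setminus e}]$, and let $b^{\rm w}_e$ be the same with $\theta_{\partial\Lambda}$ also given. The products $\theta_u\theta_vb_e$ are functions of $\xi$ alone. Changing $\xi_e$ from $+1$ to $-1$ increases $\Phi$ by
\[
\partial_e\Phi=\psi(\theta_u\theta_vb_e^{\rm w})-\psi(\theta_u\theta_vb_e^{\rm f}),\qquad\psi(b)=\log\frac{1+\delta b}{1-\delta b}.
\]
In both cases $\E\psi(\theta_u\theta_vb_e)=\E[b_e\psi(b_e)]$, and $b\psi(b)$ is strictly convex. As the distance from $e$ to $\partial\Lambda$ grows, $b_e^{\rm f}$ and $b^{\rm w}_e$ converge in $L^2$. The first limit is a conditional expectation of the second. By the ergodic theorem, $\avg_e\partial_e\Phi$ tends in probability to a constant $\Gamma\ge0$, and $\Gamma=0$ only if the two limits coincide.

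Keep $\beta$ fixed, and raise the mean of each $\xi_e$ to $\delta+s/R$, with $0\le s\le K$. There are $O(R^2)$ edges, so the likelihood ratio is bounded in $L^2$, uniformly in $R$. The convergence to $\Gamma$ therefore persists. The derivative of $\E\Phi$ in $s$ is $-\frac1{2R}\sum_e\E\partial_e\Phi$. Integrating gives $4KR(\Gamma+o(1))\le CR$. Since $K$ is arbitrary, $\Gamma=0$.

Thus $\partial_e\Phi\to0$ in probability for each fixed $e$. Flipping finitely many $\xi_e$ changes their law by a bounded density. So flipping any fixed finite set $A$ changes $\Phi$ by $o(1)$ in probability. This means that the two Gibbs expectations of $\prod_{uv\in A}e^{-2\beta\xi_{uv}\sigma_u\sigma_v}$ agree asymptotically. These products span the local functions of $\nabla\sigma$, so the law of $\nabla\theta$ given $\cT$ is a function of $Y$. The last paragraph of the proof of Lemma~\ref{lem:regular} now gives $m=\pm\Psi(Y)$ for a measurable $\Psi$.

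Let $\delta_c<\delta_1<\delta'<\delta$, and couple the three observation fields by successive resampling. Fix $k$, and approximate $\Psi$ on $\Lambda_k$ by local functions. This gives a function $\Psi'$ of $Y^{\delta'}$ with $\E\min_\pm\|\Psi'\pm m\|^2_{\Lambda_k}\to0$ as $\delta'\uparrow\delta$. Choose its sign so that $\langle\Psi',m^{\delta_1}\rangle_{\Lambda_k}\ge0$. Since $\langle m,m^{\delta_1}\rangle_{\Lambda_k}\to q(\delta_1)>0$, we get $\E\|\Psi'-m\|^2_{\Lambda_k}\to0$ as $\delta'\uparrow\delta$ and then $k\to\infty$.

The signed estimate is measurable with respect to $\bigcap_j\sigma(Y^{\delta'},Y^{\delta_1},\theta_{\Lambda_j^c})$. Given this $\sigma$-field, $m$ has mean $m^{\delta'}$. Hence
\[
q(\delta)-q(\delta')=\E\|m-m^{\delta'}\|^2_{\Lambda_k}\le\E\|m-\Psi'\|^2_{\Lambda_k}.
\]
So $q(\delta-)=q(\delta)$ for $\delta>\delta_c$. Since $Q=(1+q)/2$ and $q$ vanishes below $\delta_c$, this proves (c).\qed

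\end{document}
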